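# Constant-Time LL/SC and Memory Reclamation without Quadratic Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper presents deterministic constant-time algorithms for two basic problems of shared-memory programming: implementing load-linked/store-conditional (LL/SC) from bounded compare-and-swap (CAS), and reclaiming memory safely. For $n$ processes, the earlier such algorithms have a space overhead that is at least quadratic in $n$.

We implement $m$ LL/SC objects, with $\tau$ links per process, from $m$ CAS words and $n\tau$ registers. Every operation takes at most three shared-memory steps. This space bound is optimal for constant $\tau$, and was previously known only with randomization and fetch-and-add. We then construct a wait-free manager that allocates, protects and retires memory blocks in constant worst-case time, with $O(N\log^3 N)$ spare blocks for $N=n\tau$ hazard pointers.

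The manager yields multiword LL/SC with near-linear overhead. We also prove that $\Omega(n\log n)$ spare blocks are necessary for every constant-time manager that records protections privately, as ours does.

## 1. Introduction

### 1.1. Motivation and Context

A process that has read a shared word can be delayed for arbitrarily long before it acts on what it read. Meanwhile the word may change and change back, so that a CAS succeeds when it should not. This is the *ABA problem*. If the word was a pointer, the block behind it may have been reused. This is the problem of *safe memory reclamation*. LL/SC objects and hazard pointers [Mic04a] are the standard abstractions that hide these two dangers.

With words of bounded size, both are implemented in much the same way. Processes *announce* the tag or block that they use, and a tag or block is reused only after a scan of all announcements. In constant-time algorithms, every process spreads its own scan over its own operations. It must therefore hold $\Omega(n)$ tags or blocks in reserve, and the total is $\Omega(n^2)$.

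For $m$ LL/SC objects, the best deterministic bound is the $O(m+n^2\tau)$ of Blelloch and Wei [BW20a]. Bencivenga, Habashi and Woelfel [BHW26] recently reached $O(m+n\tau)$, using fetch-and-add and constant *expected* time against a weak adaptive adversary. Whether a deterministic algorithm can do so has remained open. For reclamation and allocation, the known constant-time schemes also have quadratic overhead [BW20b, BW20c].

Removing the quadratic term requires processes to share their work. This raises three difficulties:

- A shared scan needs shared state, which itself has to be protected against ABA.
- Blocks must flow from processes that retire them to processes that need them, and no process may lose this competition repeatedly.
- A process that is about to inspect an announcement may stop, and others must then make up for it without all repeating the same work.

### 1.2. The Constructions Informally

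*Tags as scan states.* For LL/SC, we store the scan in the tag of the object. The tag records a current colour, a candidate for the next colour, and a position in the announcement array. Each successful SC checks one announcement and writes the next state of the scan. The scan never repeats a state while it searches, so its states can serve as the fresh tags that are needed in the meantime.

*Blocks as owned resources.* For reclamation, blocks travel in parcels through binary trees whose leaves are the processes. Each inner node is a small sequential program that any process can advance. A parcel has one owner at a time, and this makes it safe for many processes to advance the same node. Parcels are halved on their way down, so a node that has been supplied once can serve both children. The same trees distribute tickets that divide a global scan among the processes that are currently running.

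### 1.3. Contributions

Let $N=n\tau$, where $\tau$ is the number of links or hazard pointers per process. All our algorithms are deterministic and wait-free, and use only read, write and CAS on bounded words.

| Problem | Earlier bound | This paper |
|---|---|---|
| $m$ LL/SC objects, constant time | $O(m+n^2\tau)$ [BW20a]; $O(m+N)$ randomized [BHW26] | $O(m+N)$, Theorem 2.2 |
| Spare blocks, constant time | $O(n^2\tau)$, expected time [BW20b] | $O(N\log^3N)$, Theorem 5.3 |
| $m$ LL/SC objects of $L$ words, time $O(L)$ | $O((m+n^2\tau)L)$ [BW20a] | $O((m+N\log^3N)L)$, Corollary 5.4 |

Theorem 6.1 adds a lower bound of $\Omega(n\log n)$ spare blocks for managers with private announcements. For constant $\tau$, our manager is thus within a factor $O(\log^2 n)$ of the best in this class.

Our algorithms need somewhat wider words than the earlier ones. The first uses tags of $3\log N+O(1)$ bits, where [BHW26] uses $\log N+O(1)$. The other two assume that a word holds a constant number of addresses, where [BW20a, BW20b] need only one.

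### 1.4. Overview

Section 2 presents the model and the LL/SC algorithm. Section 3 uses it to move items between processes, and Section 4 builds the shared scan. Section 5 combines these into the block manager, and Section 6 proves the lower bound. Sections 7 and 8 discuss related work and remaining questions.

## 2. LL/SC in Linear Space

This section implements LL/SC objects whose values fit into a word together with a short tag.

### 2.1. Model and Specification

There are $n$ asynchronous processes, any of which may crash. They communicate through a sequentially consistent memory of bounded words that support read, write and CAS. Time and space include local steps and local words. Memory is assumed to be initialized, $n$ and $\tau$ are known, and logarithms are to base 2.

Each process owns $\tau$ *links*, and all links are numbered $0,\dots,N-1$. The operations are the following.

- `Read(X)` returns the value of object $X$.
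- `LL(X,k)` returns the value of $X$ and binds link $k$ to $X$, dropping its previous binding.
- `VL(k)` reports whether link $k$ is *intact*, that is, whether no successful `SC` on its object has occurred since it was bound.
- `SC(k,v)` stores $v$ in that object if the link is intact, and reports whether it did so.

The correctness condition is linearizability [HW90].

### 2.2. The Algorithm

*Data.* *Colours* are integers modulo $2N+2$. Object $X$ is a word `W[X]` that holds a value and a tag $(a,c,i)$. Here $a$ is the current colour, $c$ is the *candidate* colour, and $i\in\{0,\dots,N-1\}$ is the *cursor*. The initial tag is $(0,1,0)$. Link $k$ has a shared register `H[k]`, initially empty, and a local record `link[k]`.

*Operations.* `Read(X)` returns the value in `W[X]`. The other operations are as follows.

```
LL(X,k):  u := W[X]
          H[k] := (X, current colour of u)
          ok := (W[X] = u)
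          link[k] := (X,u,ok);  return value of u

VL(k):    (X,u,ok) := link[k];  return ok and W[X] = u

SC(k,v):  (X,u,ok) := link[k];  if not ok then return false
          (a,c,i) := tag of u
          if H[i] = (X,c)  then t := (a, c+1, 0)     (Reject)
          else if i < N-1  then t := (a, c, i+1)     (Advance)
          else                  t := (c, c+1, 0)     (Adopt)
          return CAS(W[X], u, (v,t))
```

### 2.3. Correctness

Suppose that an `LL` finds `ok` true. Its link is then *armed* with $(X,u)$ from its second read of `W[X]` until the next `LL` on that link begins. A successful CAS is *fresh* if no other successful CAS on the same word has occurred since the caller's link was armed.

**Lemma 2.1 (No Return).** *Consider an execution in which every successful CAS on `W[X]` is fresh. Let link $k$ become armed with $(X,u)$ at time $t_0$. After any later successful CAS on `W[X]`, this word differs from $u$ for as long as the link stays armed.*

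*Proof.* Cut the execution into *phases* at the successful (Adopt) steps on `W[X]`. A phase has a fixed current colour $a$ and starts with tag $(a,a+1,0)$. By freshness, the read of `H[i]` that leads to a successful CAS comes after the previous successful CAS. It therefore lies in the phase whose tag it examines.

We first show that a phase has at most $2N$ successful (Reject) steps. Otherwise, it rejects the $2N+1$ colours $a+1,\dots,a+2N+1$, which are distinct and different from $a$. For each such colour $c$, some register holds $(X,c)$ during the phase. An `LL` on $X$ whose first read lies in the phase announces colour $a$. Hence one register can hold at most two pairs $(X,c)$ with $c\ne a$ during the phase: its content at the start, and a pair written by an `LL` that was already in progress. This accounts for at most $2N$ colours, a contradiction.

It follows that the candidate never equals $a$ in the phase. Moreover, each successful CAS that stays in the phase increases $((c-a)\bmod(2N+2),\,i)$ lexicographically. So no tag repeats within a phase, and consecutive phases have different colours.

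Now let $a$ be the colour of the phase containing $t_0$. Suppose that a later phase has colour $a$ and begins while $k$ is still armed. The phase just before it began after $t_0$, and in that phase the cursor passed through all positions with candidate $a$. Some `SC` therefore read `H[k]` after $t_0$ and did not find $(X,a)$. This is impossible, because `H[k]` holds $(X,a)$ while the link is armed. ∎

**Theorem 2.2 (LL/SC in Linear Space).** *The algorithm is a linearizable implementation of $m$ LL/SC objects with $b$-bit values. It uses $m$ CAS words of $b+3\log N+O(1)$ bits, $N$ registers of $\log m+\log N+O(1)$ bits, and one local record per link. Every operation takes constant time and at most three shared-memory steps.*

*Proof.* Every successful CAS is fresh, since the first one that is not would contradict Lemma 2.1 for the execution preceding it. By the lemma, a link armed with $(X,u)$ finds `W[X]` equal to $u$ exactly when no successful CAS has occurred since it was armed.

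Linearize `Read` and `VL` at their read of `W[X]`, and `SC` at its CAS. Linearize an `LL` at its second read if `ok` is true, and at its first read otherwise. In the latter case a successful CAS lies between the two reads. The link is then indeed broken, and subsequent calls of `VL` and `SC` rightly return false at once. The resource bounds can be read off the code. ∎

*Optimality.* Aghazadeh and Woelfel [AW15] prove that a single LL/SC object built from $s$ bounded CAS objects and registers has step complexity $\Omega(n/s)$. Also, $\Omega(m)$ words are needed when values fill a constant fraction of a word. For such values and constant $\tau$, the space needed for constant time is therefore $\Theta(m+n)$.

## 3. Moving Items between Processes

This section constructs a wait-free channel between all processes and one central program.

*Conventions.* From now on, $n\ge2$ and $\tau$ are powers of two, which can be arranged by rounding up. A word holds a sufficiently large constant number of addresses, and thus also of integers up to $N$. A *cell* is an LL/SC object provided by Theorem 2.2. Each process needs only a constant number of links to cells, and we leave link numbers implicit.

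### 3.1. Agents

An *agent* is a deterministic sequential program whose state fits into a cell. It repeats a loop, each *pass* of which has a bounded number of instructions. An instruction reads or writes one cell and does a constant amount of local computation. Processes may read the cells that agents write, but do not write them on their own account.

We require the following rule in every execution in which the agents run as ordinary asynchronous programs.

> **Ownership rule.** If the last or the next instruction of an agent writes cell $z$, then the next instruction of no other agent writes $z$.

The rule holds if each cell has at most one owner, only the owner writes it, and ownership is given up only by a write to a different cell.

Agents are executed by processes. The state of agent $g$ is kept in a cell `Q[g]`.

```
step(g):  q := LL(Q[g])
          if the next instruction of q reads z then
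              q' := successor of q for the value Read(z)
          else                       // it writes v to z
              u := LL(z)
              if u ≠ v and VL(Q[g]) then SC(z,v)
              q' := successor of q
          SC(Q[g], q')
```

The *term* of an instruction is the interval during which `Q[g]` holds the state that is about to execute it. It ends with the next successful `SC` on `Q[g]`.

**Lemma 3.1 (Simulation).** *Under the ownership rule, the agents behave as if each instruction took effect atomically at a moment in its term.*

*Proof.* A read takes effect at the `Read` of the process that ends its term. A write of $v$ to $z$ takes effect at the start of its term if $z$ then holds $v$. Otherwise it takes effect at the first successful `SC(z,v)` made on its behalf. We prove two statements by induction on the length of the execution:

1. Every successful `SC` on a cell written by agents is the moment at which a write takes effect.
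2. Every write takes effect by the end of its term.

While both hold, the instructions that have taken effect form an execution of the agents. By the ownership rule, no other write to $z$ then takes effect during the term of a write to $z$.

Fix a write of $v$ to $z$. A process calls `SC(z,v)` on its behalf only after an `LL(z)` that lies within the term and returns a value other than $v$. From the moment the write takes effect until the term ends, $z$ holds $v$. Every such `LL` therefore precedes that moment, and its link is broken at that moment. No further `SC` on behalf of this write can succeed, during the term or after it. This proves (1).

The link to `Q[g]` of the process that ends the term was intact throughout its call. So this process either saw $v$ in $z$, or called `SC(z,v)`. That call succeeded, or failed because of another successful `SC` on $z$ during the term. In every case the write has taken effect, which proves (2). ∎

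A successful `SC` on `Q[g]` occurs during every call of `step(g)`. Hence, for a suitable constant number of consecutive calls, a whole pass of $g$ begins and ends during those calls. We write `drive(g)` for such a sequence. In the sequel, the time of an instruction is the moment at which it takes effect.

### 3.2. Conveyors

*Parcels.* A *parcel of rank $j$* consists of $2^j$ *items* and is named by a constant number of addresses or integers. Two parcels of rank $j$ can be merged, and a parcel of rank $j+1$ can be split, with a constant number of instructions. We use three kinds.

- *Blank* parcels carry no information.
- *Ticket* parcels are intervals of consecutive integers, named by their first element.
- *Batch* parcels have lists of memory blocks as items. They are stored as binomial trees [Vui78], using two cells `child` and `sibling` in the first block of each list. To merge trees $x$ and $y$, set `sibling[y] := child[x]` and then `child[x] := y`. Splitting undoes this.

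*Boxes.* A *conveyor* is a complete binary tree of height $h=\log n$. Its leaves are the processes and its inner nodes are agents. The parent of the root is one more agent, called the *hub*.

Each node $v$ of the tree has a *box* consisting of two cells. The cell `down[v]` is written only by the parent, and `up[v]` only by $v$. Each holds a bit and a parcel whose rank is the height of $v$. The box is *ready* if the two bits differ. It is used in two ways.

- If the box is not ready, the parent may *serve* it. It takes the parcel in `up[v]`, and writes a new parcel and the flipped bit to `down[v]`.
- If the box is ready, $v$ may *answer* it. It takes the parcel in `down[v]`, and writes a new parcel and the flipped bit to `up[v]`.

A process writes its own `up` cell by `LL` and `SC`. This always succeeds, since it is the only writer.

*Inner nodes.* The agent at height $j$ holds two parcels of rank $j-1$. Each is either a *down* parcel from its parent or an *up* parcel from a child. A pass consists of a *turn* for the left child followed by a turn for the right child. A turn for child $c$ has two parts.

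1. If the agent holds no down parcel and its own box is ready, it merges its two up parcels, answers its box with the result, and splits the parcel that it took.
2. If it holds a down parcel and the box of $c$ is not ready, it serves that box with this parcel.

In each of its passes, the hub serves the box of the root if that box is not ready. What it supplies will be specified later.

Box cells have a single writer. The cells inside a parcel are written only by the agent that holds it, and an agent gives up a parcel only by writing a box cell. So the ownership rule holds.

*Processes.* To execute `exchange(x)`, a process drives the hub and then its own ancestors, from the root downwards. It then answers its box with item $x$ and returns the item that it took.

**Lemma 3.2 (Exchange).** *A call of `exchange` takes $O(\log n)$ steps and always finds the caller's box ready when it comes to answer it.*

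*Proof.* After the hub has been driven, the box of the root has been ready at some moment during the call. Suppose that the box of an ancestor $v$ is ready at a time $t$ before `drive(v)` starts, and let $c$ be the next node on the path. We show that the box of $c$ is ready at some moment between $t$ and the end of this drive.

Let $\theta$ be the first turn of $v$ for $c$ that begins after $t$. It ends before the drive does. If $v$ serves $c$ between $t$ and $\theta$, we are done. Otherwise $v$ gives away at most one parcel in this time, namely to its other child. If $v$ has answered its box since $t$, it received two down parcels and still holds one. If it has not, its box is still ready, so it holds a down parcel after the first part of $\theta$. Either way, the second part of $\theta$ finds the box of $c$ ready or makes it so.

By induction, the caller's box is ready at some moment during the call. It stays ready until the caller answers it. ∎

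*Capacity.* Count a box as containing its down parcel when ready and its up parcel otherwise, and let parcels change hands at the writes to box cells. The boxes at each height then contain $n$ items, and so do the agents at each positive height. A conveyor thus always contains exactly

$$S=n(2h+1)$$

items. In any time interval and in either direction, the numbers of items that enter and leave it differ by at most $S$.

*Initial states.* In a *supply conveyor*, the processes send only blanks. Initially no box is ready and all parcels are blank up parcels. In a *return conveyor*, the hub sends only blanks. Initially all boxes are ready and all parcels are blank down parcels. In both cases, every item received in the useful direction was really sent from the other end.

## 4. A Shared Scan

This section lets the processes repeatedly execute $N$ constant-time procedures `inspect(0)`, …, `inspect(N-1)`. The number of attempts per repetition will be near-linear under every schedule.

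### 4.1. The Algorithm

*Scans and rounds.* The hub writes a cell `Round` that holds a *stamp* $(e,U)$, initially $(1,N)$. Here $e$ is the scan number and $U\le N$ is a power of two. A *scan* is a maximal interval with the same $e$, and a *round* is a maximal interval with the same stamp. For now scan numbers are unbounded.

*The scan tree.* We use a second complete binary tree, with $N$ leaves. Leaf $i$ has a cell `D[i]` holding a scan number, initially 0. Each inner node $v$ is an agent and is the only writer of a cell `C[v]`. This cell holds a stamp, a *frozen count* $f$ and a count $k$. Its initial stamp has scan number 0.

For a leaf $i$, let $\mathrm{cnt}_e(i)$ be 0 if `D[i]` equals $e$, and 1 otherwise. For an inner node $v$, let $\mathrm{cnt}_e(v)$ be the count in `C[v]` if its stamp has scan number $e$, and the number of leaves below $v$ otherwise. A pass of $v$ is:

```
(e,U) := stamp of the parent          // Round, if v is the root
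l := cnt_e(left child);  r := cnt_e(right child)
if (e,U) ≠ stamp of C[v] then f := l  // otherwise keep f
C[v] := ((e,U), f, l+r)
```

*The hub.* The hub issues consecutive integers modulo $N$, in parcels of $n$, on a supply conveyor `Ticket`. At the end of each pass it reads $k=\mathrm{cnt}_e(\mathrm{root})$, where $(e,U)$ is the current stamp. If $k=0$, it writes $(e+1,N)$ to `Round`. If $0<k\le U/2$, it writes $(e,U/2)$.

*Processes.* A process contributes to the scan by a *probe*, which takes $O(\log N)$ steps.

```
probe():   j := exchange(blank) on Ticket
           (e,U) := Read(Round);  j := j mod U;  v := root
           while v is an inner node:
               drive(v);  f := frozen count in C[v]
               if j < f then v := left child of v
               else j := j-f;  v := right child of v
           visit(v)
           drive the ancestors of v, from the bottom up

visit(i):  d := LL(D[i]);  (e,U) := Read(Round)
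           inspect(i)
           if d ≠ e then SC(D[i], e)
```

### 4.2. Correctness

**Lemma 4.1 (Counts).** *The following hold for every scan $e$.*

1. *At its start, all cells of the scan tree have scan number $e-1$.*
2. *During the scan, $\mathrm{cnt}_e(v)$ never increases. For an inner node, it is at least the sum of the counts of the children.*
3. *When the hub reads $\mathrm{cnt}_e(\mathrm{root})=0$, some call of `inspect(i)` has begun and ended during scan $e$, for every $i$.*

*Proof.* We use induction on $e$. Part (1) holds initially. For later scans it follows from part (2) for the previous scan: count 0 at the root forces count 0 everywhere, which requires the scan number of that scan in every cell.

Consider a successful `SC(D[i],e')` during scan $e$. From the caller's read of `Round` in scan $e'$ until this `SC`, the cell held a value other than $e'$. If $e'<e$, this contradicts part (1) for scan $e'+1$. So `D[i]` changes at most once during scan $e$, from $e-1$ to $e$, and only after a call of `inspect(i)` within the scan. This gives part (2) for leaves.

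Each agent takes its stamps from its parent, so the stamps of a node follow the order of the rounds. The value $\mathrm{cnt}_e(v)$ is maximal until $v$ first writes scan number $e$. From then on it is a sum of counts read from the children earlier in scan $e$, and later passes use later reads. Part (2) follows by induction on the height. Part (3) follows because count 0 at the root forces `D[i]` to equal $e$ for all $i$. ∎

*Bounded scan numbers.* During scan $e$, every scan number in a cell or in the state of an agent is $e-1$ or $e$. The comparison in `visit` matters only if the link is intact, and then both numbers are current. Scan numbers are only tested for equality, so we can store them modulo 2 without changing the behaviour.

The next lemma shows that probes with different residues make separate contributions, even though counts change while they run.

**Lemma 4.2 (Progress).** *Let $T$ be a time in round $(e,U)$. Consider the probes that received their ticket in this round and ended by time $T$. Let $Z$ be the set of residues modulo $U$ of their tickets. Then $\mathrm{cnt}_e(\mathrm{root})\le U-|Z|$ at time $T$.*

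*Proof.* By the hub's rule and Lemma 4.1, the root has count at most $U$ throughout the round. Choose one probe for each residue in $Z$. These probes drive nodes from the root downwards. So every inner node $v$ on their paths has the stamp of the round when they read `C[v]`, and they all read the same frozen count $f(v)$.

Define an *allowance* $s$ for the nodes on these paths and their children. The root has allowance $U$. The left child of $v$ has allowance $f(v)$, and the right child has allowance $s(v)-f(v)$.

We claim that each such node $v$ has a *reference moment* at which $\mathrm{cnt}_e(v)\le s(v)$, and that this moment is no later than the moment at which its parent first publishes the stamp of the round. For the root, take the start of the round. Suppose that the claim holds for an inner node $v$ on a path. The first pass of $v$ with the new stamp reads counts $l$ and $r$ after the reference moment of $v$. By Lemma 4.1(2), $l+r\le s(v)$. Since $f(v)=l$, these two reads are reference moments for the children.

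Let $z(v)$ be the number of chosen probes that pass through $v$. They arrive at $v$ with distinct values of $j$ in $[0,s(v))$, so $z(v)\le s(v)$. We show by induction on the height that

$$\mathrm{cnt}_e(v)\le s(v)-z(v)$$

holds from the time when the reference moment of $v$ has passed and all these probes have finished with $v$ on their way up.

For $z(v)=0$ this is the claim above. Let $v$ be a leaf with $z(v)>0$. A visit within scan $e$ leaves the count at 0, whether its own `SC` succeeds or another one does. Finally, let $v$ be an inner node with $z(v)>0$, and take the chosen probe that is last to start its upward drive of $v$. By then the bound holds for both children. This drive contains a whole pass of $v$, which writes a count of at most $s(v)-z(v)$.

At the root, the bound is the statement of the lemma. ∎

**Theorem 4.3 (Length of a Scan).** *There is a bound $E=O(N+S\log N)$, with $E\ge S$, on the number of tickets that processes receive during any one scan.*

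*Proof.* Consider a round $(e,U)$ and put $Y=U+2(S+n)$. Suppose that the hub issues $Y$ tickets in this round, and consider the moment at which it has done so. At most $S$ of these tickets are still in the conveyor, and at most $n$ belong to unfinished probes.

The tickets are consecutive modulo $N$, and $U$ divides $N$. So every residue modulo $U$ occurs among them at least $\lfloor Y/U\rfloor\ge 2(S+n)/U$ times. Hence at most $U/2$ residues lack a finished probe. By Lemma 4.2, the count of the root is at most $U/2$. The hub therefore ends the round before it issues another parcel. For $U=1$ the count is 0, and the scan ends as well.

Thus fewer than $Y+n$ tickets are issued in any round. Summing over $U=N,N/2,\dots,1$ gives $O(N+S\log N)$. The processes receive at most $S$ tickets more than the hub issues. ∎

## 5. A Constant-Time Block Manager

This section combines conveyors and the shared scan into an allocator with safe reclamation.

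### 5.1. Specification

A *block manager* administers a pool of equal-sized blocks. Each block has a payload for the client and a permanent header of $O(1)$ words for the manager. Each process owns $\tau$ *slots*, which play the role of hazard pointers. A *location* is a client word that holds a block or null.

- `allocate()` returns a block that is not live, and makes it *live*.
- `retire(x)` ends the life of the live block $x$.
- `acquire(i,a)` returns the content of location $a$ at some moment during the call. If this is a block that is live at that moment, it is *protected* from then until the next call of `release(i)` or `acquire` on slot $i$.
- `release(i)` ends the protection given by slot $i$.

The manager must never allocate a protected block, and must never modify a payload. The client promises that at most $M$ blocks are live at any time, and may start with some blocks already live. If the pool has $M+G$ blocks, we say that the manager has $G$ *spare* blocks.

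### 5.2. The Algorithm

A header consists of the cells `child` and `sibling`, a list pointer, and a bit `mark`. A *batch* is a list of $B=\log N$ blocks. Besides `Ticket`, we use two supply conveyors `Alloc` and `Sweep`, and two return conveyors `Free` and `Retire`. These four carry batches. All five share one hub.

*Slots.* Slot $i$ is a cell `A[i]`. As in the atomic copy of [BW20a], a reader publishes the location that it wants to read, so that others can complete the read for it.

```
acquire(i,a):  store request(a) in A[i];  resolve(i);  return Read(A[i])
release(i):    store null in A[i]

resolve(i):    y := LL(A[i])
               if y = request(a) for some a then
                   x := content of a;  SC(A[i], x)

inspect(i):    resolve(i);  x := Read(A[i])
               if x is a block then mark[x] := 1
```

The owner's stores use `LL` and `SC`, and they always succeed. Indeed, the cell holds no request at such a time, and every other `SC` on it follows an `LL` that returned a request. A call of `resolve` that finds a request does not return before that request has been replaced. We linearize `acquire` at the read of $a$ whose result replaces its request. A delayed helper may read a location that has since been recycled, but its `SC` then fails.

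*The hub.* The hub keeps four lists of parcels, called *young*, *waiting*, *ripe* and *clean*. They are linked through the `sibling` cells of the roots of the parcels, and have head and tail pointers. In each pass, the hub serves those of the five root boxes that are not ready.

- Parcels from `Retire` go to *young*, and parcels from `Free` go to *clean*.
- `Sweep` is supplied from *ripe*, or with a blank parcel if that list is empty.
- `Alloc` is supplied from *clean*. We will prove that this list is never empty.

When the hub has read count 0 at the root of the scan tree, it appends *waiting* to *ripe*, renames *young* to *waiting*, and starts an empty list *young*. Only then does it publish the next scan number. A pass still has a bounded number of instructions.

*Allocation.* Each process has a current batch, from which `allocate` takes one block. While it uses up this batch, it obtains the next one by an exchange on `Alloc`. The exchange takes $O(B)$ steps, so each call of `allocate` executes a constant number of them.

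*Retirement.* The first step of `retire(x)` clears `mark[x]`. The block is then added to a local list. Whenever this list has $B$ blocks, it is handed as a batch to a *job*:

1. Send the batch on `Retire`.
2. Execute `probe()`.
3. Twice, take an item from `Sweep`. Unless it is blank, *examine* each of its blocks by reading its mark. If the mark is 1, clear it and add the block to a local list *kept*. Otherwise add the block to a local list *freed*. Whenever *kept* reaches $B$ blocks, send it on `Retire`. Whenever *freed* does, send it on `Free`.

A job takes $O(B)$ steps and sends at most three batches on `Retire`. The process executes it during its next $B$ calls of `retire`, a constant number of steps per call. The job, the exchange on `Alloc` and the operations on slots use separate links.

*Initial state.* Each process has one batch. The other blocks that are not live are packed into parcels on *clean*, leaving fewer than $nB$ unused.

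### 5.3. Correctness

A block is *pending* from its retirement until an examination reads its mark as 0. A block that is neither live nor pending is *reusable*. Every block that is not live is in exactly one place, and only reusable blocks enter *freed*, `Free`, *clean* and `Alloc`. So `allocate` returns only reusable blocks.

**Lemma 5.1 (Safety).** *A protected block is never reusable.*

*Proof.* Let slot $i$ protect $x$ from time $s$, at which $x$ is live. Suppose that an examination reads `mark[x]` as 0 at a time $t>s$, while the protection lasts. Let $r$ be the last time before $t$ at which the mark was cleared. Since $x$ was retired after $s$, we have $r>s$.

Between $r$ and $t$, the block passes through `Retire`, *young*, *waiting*, *ripe* and `Sweep`. It enters *waiting* before some scan begins, and leaves it after the hub has read count 0 for that scan. By Lemma 4.1(3), a whole call of `inspect(i)` lies between $r$ and $t$.

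When this call begins, `A[i]` holds either $x$ or the request that is going to be replaced by $x$. After its `resolve`, the cell holds $x$. The call therefore sets `mark[x]` to 1. The mark is not cleared again before $t$, a contradiction. ∎

**Lemma 5.2 (Pending Blocks).** *At all times, $O(EB)$ blocks are pending.*

*Proof.* Let $\Phi$ be the number of pending blocks plus the number of pending blocks with mark 1. A retirement increases $\Phi$ by one, and a call of `inspect` increases it by at most one. Every examination decreases it by one.

Fix a time $t$, and let $t_0\le t$ be the last time at which *ripe* is empty. Such a time exists because the list is empty initially.

We first bound $\Phi$ at $t_0$. The processes, the conveyors and the parcels that the hub is currently handling account for $O(SB)$ blocks. All other pending blocks are in *young* or *waiting*, so the hub received them during the current or the previous scan. Every job takes one ticket. By Theorem 4.3, at most $2E+2n$ jobs take steps during these two scans. The hub thus receives at most $3(2E+2n)+S$ batches from `Retire` in this time. Hence $\Phi(t_0)=O(EB)$.

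Now let $J$ be the number of jobs that lie wholly between $t_0$ and $t$. In this interval there are at most $JB+O(nB)$ retirements and at most $J+2n$ calls of `inspect`. The hub supplies at most one blank parcel to `Sweep`, namely one that it chose by time $t_0$. So the processes take at most $S+n$ blank items, and the $J$ jobs examine at least $(2J-S-n)B$ blocks. Therefore

$$\Phi(t)\le\Phi(t_0)+JB+J-2JB+O(SB)=O(EB).\qquad∎$$

**Theorem 5.3 (Near-Linear Block Manager).** *There is a deterministic wait-free block manager whose four operations take constant worst-case time and which has*

$$G=O(N\log N+n\log n\,\log^2N)=O(N\log^3N)$$

*spare blocks. Apart from payloads, it uses $O(M+G)$ bounded words.*

*Proof.* At most $M$ blocks are live, and $O(EB)$ are pending by Lemma 5.2. Outside *clean*, there are $O(SB)$ reusable blocks. If $G$ is a sufficiently large constant multiple of $EB$, then *clean* never becomes empty. By Lemma 3.2, every process then has its next batch in time.

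Lemma 5.1 gives safety, and the time bounds hold by construction. The bound on $G$ follows from $E=O(N+S\log N)$, $S=O(n\log n)$ and $B=\log N$.

Besides the headers, there are $O(N)$ cells for slots, trees and agents. Each process keeps a constant number of lists and links, which take $O(1)$ local words. By Theorem 2.2, all cells together need space linear in their number plus $n$. ∎

### 5.4. Example: Multiword LL/SC

We apply the manager to the usual implementation of large objects by indirection [Mic04b, BW20a].

**Corollary 5.4.** *There is a deterministic linearizable implementation of $m$ LL/SC objects of $L$ words in space $O((m+N\log^3N)L)$. The operations `LL` and `SC` take time $O(L)$, and `VL` takes constant time.*

*Proof.* Object $X$ is a location that points to a live block holding its value, and link $k$ is slot $k$. An `LL` acquires the location, obtaining a block $x$, and copies its payload. A `VL` tests whether the location still holds $x$. An `SC` allocates a block $y$, fills it, and tries a CAS from $x$ to $y$. It retires $x$ on success and $y$ on failure. At most $m+n$ blocks are live.

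The block $x$ stays protected until the link is bound again. Its payload is therefore stable, and it cannot return to the location once it has been replaced. Linearize `LL` with its `acquire`, `VL` at its read and `SC` at its CAS. The bounds follow from Theorem 5.3. ∎

## 6. A Lower Bound

This section shows that the number of spare blocks cannot be made linear by improving the scan.

A manager has *private announcements* if there are pairwise disjoint sets of words $P_q$, one for each process $q$, such that `acquire` by $q$ modifies only words in $P_q$. Hazard pointers have this property. So does our manager, where $P_q$ consists of the slots of $q$ and the registers of its links.

**Theorem 6.1 (Lower Bound).** *Let $n\ge4$ be a power of two and let $M=n/2$. Consider a deterministic manager with private announcements in which `acquire` terminates when run alone. If `allocate` and `retire` take at most $T$ shared-memory steps, then*

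$$G\ge\frac{n\log(n/2)}{8(T+1)}-n.$$

*This holds even for $\tau=1$ and unbounded words.*

*Proof.* Call half of the processes *writers* and the others *readers*. The readers take no steps. Each writer has its own location and repeats the following *cycle*: allocate a block, write it to the location, write null to the location, and retire the block. A cycle has at most $2T+2$ shared-memory steps, and at most $n/2$ blocks are live.

We maintain a set $R$ of readers such that no word of $P_q$ has been accessed for any $q\in R$. Initially $R$ contains all readers. While $|R|>1$, split $R$ into equal halves. Each writer is about to access one word. For one of the halves, at most half of the writers are about to access a word in one of its sets $P_q$. Keep this half, and let each of the other writers take one step.

After $\log(n/2)$ stages a single reader $q$ remains, and $P_q$ has never been accessed. The writers have taken at least $(n/4)\log(n/2)$ steps, so they have completed at least

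$$\frac{n\log(n/2)}{8(T+1)}-\frac n2$$

cycles. We claim that these cycles allocated distinct blocks, which proves the theorem.

Suppose that two of them allocate the same block $y$. The second allocation returns after the first cycle has retired $y$. Insert a solo `acquire` by $q$ directly after the first cycle writes $y$ to its location. This call returns and protects $y$. It modifies only $P_q$, so the writers behave exactly as before. The second allocation then returns a protected block, a contradiction. ∎

## 7. Related Work

The work closest to ours is that of Blelloch and Wei. They gave the first constant-time LL/SC implementation from bounded CAS whose overhead does not grow with the product of $m$ and $n$ [BW20a]. They also gave reclamation in constant expected time [BW20b] and constant-time allocation [BW20c], both with quadratic overhead. We follow them in completing announcements by helping, in moving blocks in batches, and in spreading work over later operations. Their LL/SC and reclamation algorithms keep the scans private, and their allocator exchanges batches of size linear in $n$. Our scans are shared and our batches have logarithmic size. In return, we need wider words and permanent headers.

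Announcing a tag, validating it, and reading one announcement per operation go back to Anderson and Moir [AM95, Moi97]. The new ingredient of Section 2 is that the tag itself holds the entire state of the search. Linear space was known with unbounded sequence numbers [Moi97, JJJ23], and with randomization [BHW26, BeW26]. The randomized algorithms also preserve history independence, which ours does not. Jafarizadeh [Jaf26] determines the exact number of buffers for a restricted form of publication by CAS, under a progress condition that allows starvation.

Hazard pointers [Mic04a] and Pass the Buck [HLMM05] introduced reclamation based on per-process announcements of pointers. Pass-the-pointer [CRF21] has a linear bound on unreclaimed blocks, but a retirement may traverse all announcements. Crystalline [NR21] is wait-free and has a quadratic bound.

Our agents are an instance of cooperative execution, as in Barnes [Bar93] and Borowsky and Gafni [BG93]. The ownership rule follows the discipline of ownership transfer in concurrent separation logic [OH07]. Here it serves to make delayed helpers harmless.

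A single scan is an instance of the Write-All problem of Kanellakis and Shvartsman [KS92]. Trees that count the remaining tasks are used there and in the To-Do Tree [ABGG12], and refreshing such counts towards the root is also the basis of Jayanti's $f$-arrays [Jay02]. Our scan adds frozen counts and tickets from a conveyor, so that it is explicit and can be repeated in bounded memory. The halving adversary of Section 6 is adapted from the Write-All lower bound of Buss et al. [BKRS96].

## 8. Conclusion

Constant-time synchronization from bounded CAS does not require quadratic space. For LL/SC with constant $\tau$ and values that fill a constant fraction of a word, the deterministic space complexity is $\Theta(m+n)$. For reclamation with private announcements and constant $\tau$, the number of spare blocks lies between $\Omega(n\log n)$ and $O(n\log^3n)$. The constants of the block manager have not been optimized, and we make no claim about its speed in practice.

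Several questions remain:

- Can the gap of $\log^2 n$ be closed, and does the lower bound hold without private announcements?
- Can deterministic LL/SC in linear space be achieved with tags of $\log N+O(1)$ bits?
- Can the block manager work with words that hold a single address, or without knowing $n$ in advance?
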